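\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\HH{\mathcal{H}}
\def\II{\mathcal{I}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}

\title{Graded lattice point formulas for generalized permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
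Postnikov expressed the number of lattice points in a Minkowski sum of
coordinate simplices as a sum over draconian sequences. We refine his formula,
term by term, to a formula for the graded lattice point count of Reiner and
Rhoades. The refinement holds for a larger class of generalized permutohedra,
the sums of polymatroids, in which simplices may have negative coefficients.
For this class we find generators of the orbit harmonics ideal and prove the
conjectures of Reiner and Rhoades on rationality, reciprocity, and the harmonic
algebra. We also obtain a graded form of Postnikov's duality. For an arbitrary
family of lattice polytopes, the formula holds for all nonnegative Minkowski
combinations exactly when all normalized mixed volumes are $0$ or $1$.
\end{abstract}

\maketitle

\section{Introduction}

The {\it graded lattice point count\/} of a polytope $P\subset\R^n$ is the
polynomial
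$$
N(P;q)=\sum_{k\geq 0}(d_k-d_{k-1})\,q^k,
$$
where $d_{-1}=0$ and $d_k$ is the dimension of the space of functions on
$P\cap\Z^n$ given by polynomials of degree at most $k$. Its value at $q=1$ is
the number of lattice points. The unit cube gives $(1+q)^n$, and the regular
permutohedron gives a specialization of the Tutte polynomial of the complete
graph. These polynomials are the subject of the graded Ehrhart theory of
Reiner and Rhoades~\cite{RR}.

We compute $N(P;q)$ for the Minkowski sums
$P=y_1\Delta_{I_1}+\cdots+y_m\Delta_{I_m}$ of coordinate simplices.
Postnikov~\cite[Theorem~11.3]{Pos} wrote $N(P;1)$ as a sum of products of
rising powers over {\it draconian sequences}. The top homogeneous part of that
sum is his volume formula~\cite[Theorem~9.3]{Pos}. We attach a $q$-weight to
each of its terms and obtain $N(P;q)$. As a consequence, the graded count of a
trimmed generalized permutohedron is K\'alm\'an's exterior polynomial of the
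dual one. At $q=1$ this is Postnikov's duality theorem.

Postnikov's formulas have been extended to negative coefficients
$y_i$~\cite{ABD,JR}, to type~$B$~\cite{EFLS}, and to matroids~\cite{LLPP}.
These extensions are ungraded. The graded count is not a valuation, so it
cannot be found by subdividing $P$. It has been computed for antiblocking
polytopes~\cite{RR}, for unimodular zonotopes by Crowley and
Partida~\cite{CP}, building on~\cite{PS,AP,HR,RRT}, and for slices of cubes by
Libman and Miller~\cite{LM}. Type~$A$ alcoved polytopes are treated
in~\cite{KMT}. The closest of these works is~\cite{CP}, which covers the sums
with all $|I_i|=2$.

Our formula holds for all subsets $I_i$ and all $y_i\geq0$. It also holds for
many negative coefficients, namely for the generalized permutohedra that we
call {\it polymatroid sums}. Up to translation, every lattice generalized
permutohedron is a face of such a sum. For polymatroid sums we prove that the
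harmonic algebra is generated in degree one and is Cohen--Macaulay, so that
the graded Ehrhart series is rational and satisfies reciprocity. Reiner and
Rhoades conjectured finite generation and the other three properties for all
lattice polytopes, but Cavey~\cite{Cav} showed that finite generation can fail
for a triangle.

We then ask how far the formula extends. For nonnegative combinations of
arbitrary lattice polytopes we give a complete answer in terms of mixed
volumes, which includes all unimodular zonotopes. For signed sums of
coordinate simplices some hypothesis is needed: in contrast with the case
$q=1$, the formula is false for certain generalized permutohedra. We do not
determine exactly which ones satisfy it.

Section~\ref{sec:harm} recalls harmonic spaces and polymatroids.
Section~\ref{sec:formula} states the main results
(Theorems~\ref{th:main}, \ref{th:ideal}, and~\ref{th:algebra}) and the duality
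(Corollary~\ref{cor:dual}). Section~\ref{sec:subspaces} treats nonnegative
coefficients by deletion and contraction. Section~\ref{sec:tropical} treats
negative coefficients by tropical convexity and completes the proof of the
formula. Section~\ref{sec:algebra} concerns the harmonic algebra.
Section~\ref{sec:range} contains the mixed volume criterion
(Theorem~\ref{th:range}) and the counterexample.

We write $\N=\Z_{\geq0}$ and $[n]=\{1,\dots,n\}$, and denote coordinate
vectors by $e_i$. For a vector $b$, put $b(S)=\sum_{i\in S}b_i$, and let $|b|$
be the sum of all its coordinates. The rising power is
$(y)_a=y(y+1)\cdots(y+a-1)$. The product of two spaces of polynomials is the
span of the products of their elements. Inequalities between series in $q$
are coefficientwise.

\section{Harmonic spaces and polymatroids}
\label{sec:harm}

Let $Z\subset\Z^n$ be finite. Regard $\exp(z)=\sum z^k/k!$, for $z\in Z$, as an
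element of the completion of $\Sym\C^n$. The {\it harmonic space\/} $H(Z)$ is
spanned by the lowest homogeneous components of the nonzero linear
combinations of these series. The {\it orbit harmonics ideal\/}
$\II(Z)\subseteq\C[x_1,\dots,x_n]$ is spanned by the top homogeneous components
of the polynomials that vanish on $Z$. A linear form $h$ in the $x_j$ acts on
$\Sym\C^n$ as the derivative $\partial_h$. For a polytope $P$ we write $H(P)$
and $\II(P)$, meaning $Z=P\cap\Z^n$.

\begin{proposition}
\label{prop:harm}
{\rm \cite{dBR,RR}}
\begin{enumerate}
\item The Hilbert series of $H(P)$ is $N(P;q)$. The space $H(P)$ and the ideal
$\II(P)$ are annihilators of each other.
\item $H(Z)$ is unchanged by translations of $Z$, and it grows with $Z$.
\item $H(Z)\,H(Z')\subseteq H(Z+Z')$.
\item If $Z\ne\emptyset$ and $U$ is the span of $Z-Z$, then
$\C\oplus U\subseteq H(Z)\subseteq\Sym U$.
\end{enumerate}
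\end{proposition}

The {\it harmonic algebra\/} of a $d$-dimensional lattice polytope $P$ is
$\HH_P=\bigoplus_{r\geq0}H(rP)$. Its bigraded Hilbert series is
$E_P(t,q)=\sum_r N(rP;q)\,t^r$. The lattice points in the relative interiors
of the $rP$, for $r\geq1$, define in the same way the {\it interior ideal\/} of
$\HH_P$ and its series $\overline E_P(t,q)$. Conjecture~5.5 of~\cite{RR} says
that $\HH_P$ is finitely generated and Cohen--Macaulay, and that the interior
ideal is its canonical module up to a shift. Conjecture~1.1 of~\cite{RR}
predicts that both series are rational and that
\begin{equation}
\label{eq:recip}
q^d\,\overline E_P(t,q)=(-1)^{d+1}E_P(t^{-1},q^{-1}).
\end{equation}

For $y\in\Z^m$, let $y^+,y^-\in\N^m$ be its positive and negative parts. A
polytope $P$ is the {\it signed sum\/} $\sum y_iP_i$ if
$P+\sum y_i^-P_i=\sum y_i^+P_i$.

\begin{lemma}
\label{lem:poly}
Fix lattice polytopes $P_1,\dots,P_m\subset\R^n$, a point $\theta\in\R^n$, and
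a polynomial $g$ on $\R^n$. There is a polynomial $F$ such that
$\sum_{x\in P\cap(\theta+\Z^n)}g(x)=F(y)$ whenever the lattice polytope $P$ is
the signed sum $\sum y_iP_i$.
\end{lemma}

\begin{proof}
The left side is a valuation that depends polynomially on lattice translations
of $P$. By Khovanskii--Pukhlikov~\cite{KP}, such a valuation is polynomial on
the nonnegative integer combinations of any lattice polytopes. This defines
$F$. It also shows that the value on $P+\sum u_iP_i$ is a polynomial in
$u\in\N^m$. That polynomial equals $F(y+u)$ for $u\geq y^-$, hence also for
$u=0$.
\end{proof}

A {\it polymatroid\/} on a finite set $E$ is a polytope
$$
Q=\{b\in\R_{\geq0}^E\mid b(S)\leq\rho(S)\text{ for all }S\subseteq E\},
$$
where the rank function $\rho$ is integer valued, monotone, and submodular,
with $\rho(\emptyset)=0$. We use the following standard facts;
see~\cite[Chapter~44]{Sch}. The polytope $Q$ has integer vertices, its edges
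are parallel to vectors $e_\alpha$ or $e_\alpha-e_\beta$, and
$\rho(S)=\max_{b\in Q}b(S)$. The sum of two polymatroids is the polymatroid of
the sum of their rank functions, and each of its lattice points is a sum of
lattice points of the summands.

The simplex $D_S=\conv(0,\,e_\alpha\mid\alpha\in S)$ is a polymatroid. Its rank
function is $1$ on the sets that meet $S$ and $0$ on the others. By M\"obius
inversion, every polymatroid is a signed sum of the $D_S$; cf.~\cite{ABD}.

\section{The graded draconian formula}
\label{sec:formula}

Let $n\geq2$, and let $I_1,\dots,I_m$ be nonempty subsets of $[n]$. Put
$\Delta_I=\conv(e_j\mid j\in I)$. For $P=\sum y_i\Delta_{I_i}$, the
{\it trimmed\/} polytope is $P^-=\{x\mid x+\Delta_{[n]}\subseteq P\}$. We call
$a\in\N^m$ {\it independent\/} if
\begin{equation}
\label{eq:dragon}
a(S)\leq\Big|\bigcup_{i\in S}I_i\Big|-1
\quad\text{for all nonempty }S\subseteq[m].
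\end{equation}
An independent sequence with $|a|=n-1$ is {\it draconian}.

\begin{theorem}
\label{th:postnikov}
{\rm Postnikov~\cite[Theorem~11.3]{Pos}} \
For $y\in\N^m$, the number of lattice points of $P^-$ is the sum of
$\prod_i (y_i)_{a_i}/a_i!$ over draconian sequences $a$. The number of lattice
points of $P$ is the same sum over independent sequences.
\end{theorem}

The second statement is the first one applied to $P+\Delta_{[n]}$.

\begin{definition}
\label{def:active}
Let $a$ be independent. An index $i$ is {\it passive\/} for $a$ if
$(a_1,\dots,a_{i-1},a_i+1,0,\dots,0)$ is independent. Otherwise it is
{\it active}.
\end{definition}

We need a $q$-analogue of $(y)_a/a!$. For $a\in\N$ and $y\in\Z$, put
\begin{equation}
\label{eq:B}
B_a(y)=\frac{1-q^y\sum_{b<a}(1-q)^b\,(y)_b/b!}{(1-q)^a}
=q^y\sum_{b\geq a}(1-q)^{b-a}\,\frac{(y)_b}{b!}.
\end{equation}
The second expression is a power series in $1-q$, and it equals the first by
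the binomial series for $q^{-y}$. Thus $B_a(y)$ is a Laurent polynomial in $q$
with value $(y)_a/a!$ at $q=1$. We have $B_0(y)=1$. For $a\geq1$, Pascal's rule
gives $B_a(y+1)-B_a(y)=\binom{y+a-1}{a-1}q^y$, so
$$
B_a(y)=\sum_{j=0}^{y-1}\binom{j+a-1}{a-1}q^j\qquad\text{for }a\geq1,\ y\geq0.
$$

\begin{definition}
For each $j\in[n]$, let $Q_j$ be a polymatroid on $[n]\setminus\{j\}$, and let
$\pi_j$ be the linear map $e_i\mapsto e_i-e_j$. A {\it polymatroid sum\/} is a
lattice translate of $\pi_1(Q_1)+\cdots+\pi_n(Q_n)$.
\end{definition}

We have $\pi_j(D_S)=\Delta_{S\cup\{j\}}-e_j$. Hence every polymatroid sum is a
signed sum of coordinate simplices, and every sum $\sum y_i\Delta_{I_i}$ with
$y\in\N^m$ is a polymatroid sum. A lattice generalized permutohedron in
$\R^{n-1}$, once translated into the positive orthant, is the face of a
polymatroid $Q_n$ on which $|b|$ is maximal. It is therefore a translate of a
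face of $\pi_n(Q_n)$.

\begin{theorem}
\label{th:main}
Let $P=\sum y_i\Delta_{I_i}$, where the $y_i$ are nonnegative integers or,
more generally, any integers for which this signed sum is a polymatroid sum.
Then
$$
N(P^-;q)=\sum_{a}\ \prod_{i\ \mathrm{active}}B_{a_i}(y_i)
\prod_{i\ \mathrm{passive}}q^{y_i}\,\frac{(y_i)_{a_i}}{a_i!},
$$
where $a$ runs over draconian sequences. The polynomial $N(P;q)$ is the same
sum over independent sequences.
\end{theorem}

At $q=1$ each term becomes the corresponding term of
Theorem~\ref{th:postnikov}. For $y\in\N^m$ each term has nonnegative
coefficients.

For a linear form $h=\sum h_jx_j$, let $y(h)$ be the sum of the $y_i$ over
those $i$ for which the numbers $h_j$, $j\in I_i$, are not all equal.

\begin{theorem}
\label{th:ideal}
For $P$ as in Theorem~\ref{th:main}, the ideal $\II(P)$ is generated by the
powers $h^{y(h)+1}$ of all linear forms. The ideal $\II(P^-)$ is generated by
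$x_1+\cdots+x_n$ and the powers $h^{y(h)}$ of the linear forms that are not
multiples of it.
\end{theorem}

\begin{theorem}
\label{th:algebra}
The harmonic algebra of a polymatroid sum $P$ is generated by $H(P)$, and it is
normal and Cohen--Macaulay. The interior ideal is its canonical module up to a
shift. The series $E_P$ and $\overline E_P$ are rational and
satisfy~\eqref{eq:recip}.
\end{theorem}

We prove Theorems~\ref{th:main} and~\ref{th:ideal} in
Section~\ref{sec:tropical}, and Theorem~\ref{th:algebra} in
Section~\ref{sec:algebra}.

\begin{example}
Let $P=\Delta_{12}+\Delta_{23}+\Delta_{123}$ be the two-dimensional
associahedron. Its independent sequences are as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$a$ & 110 & 101 & 011 & 002 & 100 & 010 & 001 & 000\\
\hline
number of passive indices & 0 & 1 & 1 & 2 & 2 & 2 & 3 & 3\\
\hline
\end{tabular}
\end{center}
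Thus $N(P;q)=1+2q+3q^2+2q^3$. The first four sequences are draconian, and they
give $N(P^-;q)=(1+q)^2$ for the parallelogram $P^-$.
\end{example}

\begin{example}
Fix $1\leq k<n$ and take $Q_j=\{b\in[0,1]^{n-1}\mid |b|\leq k\}$ for all $j$.
The polymatroid sum is a translate of the usual permutohedron with the vertex
$(n+k-1,n+k-3,\dots,n-k+1,0,\dots,0)$. For $n=4$ and $k=2$ this permutohedron
is $3(\Delta_{123}+\Delta_{124}+\Delta_{134}+\Delta_{234})-4\Delta_{1234}$.
\end{example}

Let $G$ be the bipartite graph that joins $i\in[m]$ to the elements of $I_i$,
and let $G^*$ be $G$ with its two parts exchanged. Put $P_G=\sum\Delta_{I_i}$.
The draconian sequences are the lattice points of $P_{G^*}^-$, and $P_G^-$ has
the same number of lattice points~\cite[Lemma~11.7, Corollary~11.8]{Pos}. This
duality is the case $q=1$ of the following identity.

\begin{corollary}
\label{cor:dual}
For a connected bipartite graph $G$, we have
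$$
N(P_G^-;q)=\sum_{a\in P_{G^*}^-\cap\Z^m}q^{\mathrm{pas}(a)}
=q^m\sum_{k\geq0}\#\big((P_{G^*}^-+k\Delta_{[m]})\cap\Z^m\big)\,(1-q)^k,
$$
where $\mathrm{pas}(a)$ is the number of passive indices of $a$.
\end{corollary}

By the augmentation property of polymatroids, $i$ is passive for a draconian
$a$ if and only if $a+e_i-e_j$ is draconian for some $j>i$. So the middle sum
is K\'alm\'an's exterior polynomial~\cite{Kal}. The second equality is an
identity of the kind found by Cameron and Fink~\cite{CF}.

\section{Products of linear subspaces}
\label{sec:subspaces}

Let $V_1,\dots,V_m$ be subspaces of a finite-dimensional complex vector space
$V$. For $b\in\N^m$, let $\rk(b)$ be the dimension spanned by a collection of
generic vectors, $b_i$ of them from $V_i$. We call $a\in\N^m$
{\it independent\/} if $\rk(a)=|a|$, and we define active and passive indices
as in Definition~\ref{def:active}. By Rado's theorem, $a$ is independent if and
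only if $a(S)\leq\dim\sum_{i\in S}V_i$ for all $S$.

The setting of Section~\ref{sec:formula} is the case
\begin{equation}
\label{eq:typeA}
V=\{x\in\C^n\mid |x|=0\},\qquad
V_i=\mathrm{span}(e_j-e_k\mid j,k\in I_i).
\end{equation}
Here $\dim\sum_{i\in S}V_i$ is $|\bigcup_{i\in S}I_i|$ minus the number of
connected components of the hypergraph $(I_i)_{i\in S}$.
Applying~\eqref{eq:dragon} to each component shows that the two notions of
independence agree.

For $y\in\Z^m$, define a power series in $1-q$ by
\begin{equation}
\label{eq:Phi}
\Phi(y)=q^{|y|}\sum_{b\in\N^m}(1-q)^{|b|-\rk(b)}
\prod_{i=1}^m\frac{(y_i)_{b_i}}{b_i!}.
\end{equation}
Let $\Phi^-(y)$ be the part of this sum where $\rk(b)=\dim V$. In both series
the coefficient of each power of $1-q$ is a polynomial in $y$. By the binomial
series, neither depends on $y_i$ when $V_i=0$. By Vandermonde's identity,
neither changes if we merge two equal subspaces and add their coefficients.

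\begin{lemma}
\label{lem:activity}
The series $\Phi(y)$ equals the sum in Theorem~\ref{th:main}, taken over all
independent $a$. The series $\Phi^-(y)$ equals the sum over the independent
$a$ with $|a|=\dim V$. In particular, both are Laurent polynomials in $q$.
\end{lemma}

\begin{proof}
Given $b$, list $b_1$ generic vectors of $V_1$, then $b_2$ of $V_2$, and so on.
Keep the vectors that are not in the span of earlier ones, and let $a_i$ be
the number kept from $V_i$. These are the first $a_i$ vectors from $V_i$. The
sequence $a$ is independent and $|a|=\rk(b)$. Moreover $a_i=\min(b_i,c_i)$,
where $c_i$ is the largest number such that
$(a_1,\dots,a_{i-1},c_i,0,\dots,0)$ is independent. So a given $a$ arises from
$b$ exactly when $b_i=a_i$ for passive $i$ and $b_i\geq a_i$ for active $i$.
Now sum over these $b$ using~\eqref{eq:B}.
\end{proof}

Once a nonzero vector $\ell\in V$ is chosen, a prime will mark the objects
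associated with the images of $V_1,\dots,V_m$ in $V/\C\ell$.

\begin{lemma}
\label{lem:rec}
If $V_i\ne0$ and $\ell\in V_i$ is generic, then
$\Phi(y)=q\,\Phi(y-e_i)+\Phi'(y)$. If $V\neq0$ and $\ell\in V$ is generic, then
$\Phi(y)=q\,\Phi^-(y)+\Phi'(y)$.
\end{lemma}

\begin{proof}
Ranks depend only on the numbers $\min(b_k,\dim V)$, so genericity involves
finitely many conditions. In the first case $\rk'(b)=\rk(b+e_i)-1$, and the
claim follows from Pascal's rule
$$
\frac{(y_i)_{b_i}}{b_i!}=\frac{(y_i-1)_{b_i}}{b_i!}
+\frac{(y_i)_{b_i-1}}{(b_i-1)!},
$$
where the last term is $0$ for $b_i=0$. In the second case
$\rk'(b)=\min(\rk(b),\dim V-1)$. So in passing from $\Phi$ to $\Phi'$, the
terms of $\Phi^-$ are multiplied by $1-q$ and the other terms are unchanged.
\end{proof}

View $\Sym V$ as the ring of polynomial functions on $V^*$. For $h\in V^*$, let
$\deg_h f$ be the degree in $s$ of $f(x+sh)$, and let $y(h)$ be the sum of the
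$y_i$ with $h|_{V_i}\ne0$. Define the graded spaces
\begin{align*}
A(y)&=(\C\oplus V_1)^{y_1}\cdots(\C\oplus V_m)^{y_m}&&(y\in\N^m),\\
C(y)&=\{f\in\Sym V\mid \deg_hf\leq y(h)\text{ for all }h\in V^*\}&&(y\in\Z^m).
\end{align*}

\begin{proposition}
\label{prop:product}
For $y\in\N^m$, we have $A(y)=C(y)$ and $\Hilb A(y)=\Phi(y)$.
\end{proposition}

When the $V_i$ are lines, this is a basic theorem of zonotopal
algebra~\cite{PS,AP,HR}, and we adapt its proof by deletion and contraction.
For the ungraded dimensions of products of subspaces, see~\cite{Con,Li}.

\begin{proof}
Clearly $A(y)\subseteq C(y)$. We use induction on $\dim V+|y|$. For $y=0$ both
spaces are $\C$, and $\Phi=1$. Let $y_i>0$. If $V_i=0$, nothing depends on
$y_i$. Otherwise pick a generic $\ell\in V_i$ and reduce modulo $\ell$. This
maps $A(y)$ onto $A'(y)$, and the kernel contains $\ell A(y-e_i)$. By
induction and Lemma~\ref{lem:rec}, $\Hilb A(y)\geq\Phi(y)$.

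The same reduction maps $C(y)$ into $C'(y)$. To get $\Hilb C(y)\leq\Phi(y)$,
which finishes the proof, it suffices to show that $\ell g\in C(y)$ implies
$g\in C(u)$, where $u=y-e_i$. If $h(\ell)\ne0$, then
$\deg_hg\leq y(h)-1=u(h)$. If $h|_{V_i}=0$, then $\deg_hg\leq y(h)=u(h)$.

In the remaining case, let $F\subseteq V^*$ be the annihilator of all the $V_k$
on which $h$ vanishes. It contains $h$, so it does not annihilate $V_i$. There
are finitely many such spaces $F$ and $\ell$ is generic, so $F$ does not
annihilate $\ell$. Hence a dense set of $\tilde h\in F$ satisfies
$\tilde h(\ell)\neq0$, and for these
$\deg_{\tilde h}g\leq u(\tilde h)\leq u(h)$. The condition
$\partial_{\tilde h}^{\,u(h)+1}g=0$ is closed in $\tilde h$, so it holds at
$\tilde h=h$.
\end{proof}

\section{Negative coefficients via tropical convexity}
\label{sec:tropical}

Let $v_\alpha\in V$, for $\alpha\in E$, be a finite collection of vectors. Fix
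subsets $S_1,\dots,S_m\subseteq E$ and put
$V_i=\mathrm{span}(v_\alpha\mid\alpha\in S_i)$. We call $y\in\Z^m$
{\it admissible\/} if some polymatroid $Q(y)$ is the signed sum
$\sum y_iD_{S_i}$. In that case we set
$$
A(y)=\mathrm{span}\big(v^b\mid b\in Q(y)\cap\Z^E\big),
\qquad v^b=\prod_\alpha v_\alpha^{b_\alpha}.
$$
The admissible vectors form a semigroup containing $\N^m$, and
$A(y+u)=A(y)A(u)$ on it. In particular, the notation agrees with that of
Section~\ref{sec:subspaces}.

\begin{theorem}
\label{th:polymatroid}
For admissible $y$, we have $A(y)=C(y)$ and $\Hilb A(y)=\Phi(y)$.
\end{theorem}

Crowley and Larson~\cite{CL} study spaces like $C(y)$ as sections of line
bundles on augmented wonderful varieties. Eur, Fink, and Larson~\cite{EFL}
prove vanishing theorems for wonderful varieties by degenerating them to
unions of toric strata. The equality $A(y)=C(y)$ and
Proposition~\ref{prop:CM} below are close to their results, and we claim no
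priority for these two statements. Our choice of monomials is a combinatorial
form of that degeneration. The proofs below do not use their theorems.

We first construct $\Phi(y)$ as the generating function of a set of
independent monomials. We may delete from $E$ the elements with $v_\alpha=0$.
This replaces $Q(y)$ by a face and changes neither $A(y)$ nor the $V_i$.

Let $K$ be the field of Hahn series in $s$ with complex coefficients and real
exponents, and let $\val$ denote the lowest exponent. Let $U$ be the set of
points $p\in V^*\otimes K$ with $v_\alpha(p)\ne0$ for all $\alpha$. Fix
$w\in\R^E$ with coordinates linearly independent over $\Q$, and put
$$
\xi(p)=\big(\val v_\alpha(p)-w_\alpha\big)_{\alpha\in E},\qquad
T=\{\xi(p)\mid p\in U\}.
$$
The set $T$ is a translate of the Bergman fan of the vectors $v_\alpha$. In
particular, it is a finite union of closed polyhedra;
see~\cite[Chapters~3 and~4]{MS}.

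\begin{definition}
A lattice point $b$ of a polymatroid $Q\subset\R^E$ is {\it visible\/} if some
$\xi\in T$, viewed as a linear function, attains its minimum over $Q$ at $b$.
\end{definition}

\begin{lemma}
\label{lem:indep}
The monomials $v^b$, for visible $b\in Q$, are linearly independent.
\end{lemma}

\begin{proof}
Suppose that there is a relation. Among the points that occur in it, let $b$
have the smallest value of $w\cdot b$. Take $p\in U$ such that $\xi(p)$ is
minimized at $b$. For any other point $c$ in the relation,
$$
\val v^{c}(p)-\val v^b(p)=\xi(p)\cdot(c-b)+w\cdot(c-b)>0.
$$
So the relation, evaluated at $p$, has a unique term of lowest valuation. This
is impossible.
\end{proof}

\begin{lemma}
\label{lem:visible-poly}
Let $\Psi(y)=\sum q^{|b|}$, summed over the visible points of $Q(y)$. The
coefficient of each power of $1-q$ in $\Psi(y)$ is a polynomial function on
the set of admissible $y$.
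\end{lemma}

\begin{proof}
The hyperplanes $\xi_\alpha=\xi_\beta$ and $\xi_\alpha=0$ cut $\R^E$ into a fan
that refines the normal fan of every polymatroid. Choose $M$ so large that
$T_M=T\cap[-M,M]^E$ meets each closed cone of this fan that $T$ meets.
Triangulate $T_M$ so that each open simplex $\tau$ lies in a relatively open
cone. All $\xi\in\tau$ are then minimized on the same face $Q_\tau$ of
$Q=Q(y)$.

For a lattice point $b\in Q$, let $X_b$ be the set of $\xi\in T_M$ that are
minimized at $b$. It is the subcomplex formed by the $\tau$ with $b\in Q_\tau$,
and it is nonempty exactly when $b$ is visible. We claim that, with $\min$
taken coordinatewise,
\begin{equation}
\label{eq:convex}
\xi,\zeta\in X_b,\ \lambda\geq0\quad\Longrightarrow\quad
\min(\xi,\zeta+\lambda\mathbf 1)\in X_b.
\end{equation}
The set $T$ has this property, because
$\min(\xi(p),\xi(\tilde p)+\lambda\mathbf 1)=\xi(p+cs^\lambda\tilde p)$ for
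generic $c\in\C$. In view of the edge directions of $Q$, the set $X_b$ is cut
out of $T$ by inequalities of the forms $\xi_\alpha\leq\xi_\beta$,
$\xi_\alpha\leq\mathrm{const}$, and $\xi_\alpha\geq\mathrm{const}$. The
operation preserves each of them, which proves~\eqref{eq:convex}.

As in Develin--Sturmfels~\cite{DS}, it follows that a nonempty $X_b$ is
contractible. Indeed, fix $\zeta\in X_b$. As $\lambda$ runs over $[0,2M]$, the
maps $\xi\mapsto\min(\xi,\zeta+\lambda\mathbf 1)$ join the map
$\xi\mapsto\min(\xi,\zeta)$ to the identity. The maps
$\xi\mapsto\min(\zeta,\xi+\lambda\mathbf 1)$ join it to a constant.

Taking Euler characteristics, we obtain
$$
\Psi(y)=\sum_\tau(-1)^{\dim\tau}\sum_{b\in Q_\tau\cap\Z^E}q^{|b|}.
$$
The face $Q_\tau$ is the signed sum $\sum y_i(D_{S_i})_\tau$. The coefficient
of $(1-q)^k$ in $q^{|b|}$ is the polynomial $(-1)^k\binom{|b|}{k}$. So
Lemma~\ref{lem:poly} applies to each $\tau$.
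\end{proof}

\begin{lemma}
\label{lem:visible-count}
For $y\in\N^m$, we have $\Psi(y)=\Phi(y)$.
\end{lemma}

\begin{proof}
By repeating the sets $S_i$, we may assume that $y=(1,\dots,1)$. By
Proposition~\ref{prop:product}, $\dim A(y)$ is the number of independent
sequences. It suffices to find this many visible points. Their monomials then
form a homogeneous basis of $A(y)$ by Lemma~\ref{lem:indep}.

If a lattice point $b\in Q=Q(y)$ is not visible, then the function
$\xi\cdot b-\min_Q\xi$ is positive and piecewise linear on the polyhedral set
$T$. So there is $\delta>0$ that bounds all these functions from below. Choose
numbers $\eta_{i\alpha}\in(0,\delta/m)$, for $\alpha\in S_i$, that are linearly
independent over $\Q$. Put
$u_{i\alpha}=s^{\eta_{i\alpha}-w_\alpha}v_\alpha$. Adjoin to each $S_i$ a symbol
$*$, with $u_{i*}=1$, $\eta_{i*}=0$, and $e_*=0$. Say that $p\in U$
{\it selects\/} $\alpha$ at $i$ if $\val u_{i\alpha}(p)$ is minimal among the
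$\val u_{i\beta}(p)$, $\beta\in S_i\cup\{*\}$. Call a tuple
$(\alpha_1,\dots,\alpha_m)$ {\it good\/} if some $p\in U$ selects $\alpha_i$ at
every $i$.

For a good tuple, the point $b=\sum e_{\alpha_i}$ satisfies
$\xi(p)\cdot b-\min_Q\xi(p)<\delta$, so it is visible. A good tuple also
minimizes $\sum_i\eta_{i\alpha_i}$ among all tuples with the same sum $b$, and
this minimizer is unique. So different good tuples give different visible
points. It remains to count good tuples.

For $1\leq k\leq\dim V_i$, consider the affine forms
$$
\ell_{ik}=\sum_{\alpha\in S_i\cup\{*\}}c_{ik\alpha}\,u_{i\alpha}
$$
with generic complex coefficients. Let $U(a_1,\dots,a_j)\subseteq U$ be given
by the equations $\ell_{ik}=0$, for $i\leq j$ and $k\leq a_i$. We use two
properties of these sets.

(a) {\it If $a$ is independent, then $U(a_1,\dots,a_m)\neq\emptyset$.} It is
enough that the equations have independent linear parts and that no $v_\alpha$
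is a linear combination of the equations. For each $\alpha$ this is a Zariski
open condition on the coefficients. It can be met over $K$: first choose
independent linear parts, and then, if $v_\alpha$ is a combination of them,
choose constant terms whose corresponding combination is nonzero. Complex
points are Zariski dense in affine space over $K$, so generic complex
coefficients meet all these conditions.

(b) {\it A point $p\in U(a_1,\dots,a_i)$ selects at least $a_i+1$ elements at
$i$.} Take the coefficient of the lowest power of $s$ in the vector
$(u_{i\alpha}(p))_\alpha$. It is a nonzero complex vector whose support is the
set of selected elements. It is annihilated by a matrix with $a_i$ rows and no
vanishing minors, so its support has more than $a_i$ elements.

Let $g(a_1,\dots,a_i)$ be the number of tuples $(\alpha_{i+1},\dots,\alpha_m)$
selected by some point of $U(a_1,\dots,a_i)$. Fix $a_1,\dots,a_{i-1}$ and a
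tuple counted for some $a_i$, and let $k$ be the largest such $a_i$. By (b),
this tuple has at least $k+1$ extensions counted by $g(a_1,\dots,a_{i-1})$.
Thus
$$
g(a_1,\dots,a_{i-1})\geq\sum_{a_i=0}^{\dim V_i}g(a_1,\dots,a_i).
$$
By (a), $g(a_1,\dots,a_m)=1$ for independent $a$. Iterating the inequality
shows that there are at least as many good tuples as independent sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:polymatroid}]
Polynomials that agree on $\N^m$ are equal. So Lemmas~\ref{lem:visible-poly}
and~\ref{lem:visible-count} give $\Psi(y)=\Phi(y)$ for all admissible $y$. By
Lemma~\ref{lem:indep},
\begin{equation}
\label{eq:lower}
\Hilb A(y)\geq\Phi(y)
\end{equation}
for every collection of vectors. Next, let $h\in V^*$ and
$S=\{\alpha\mid h(v_\alpha)\neq0\}$. The rank of $S$ in $Q(y)$ is $y(h)$, and
$\deg_hv^b=b(S)$ whenever $v^b\neq0$. Hence $A(y)\subseteq C(y)$.

We prove $\Hilb C(y)\leq\Phi(y)$ by induction on $|y^-|$, starting from
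Proposition~\ref{prop:product}. Let $y_i<0$. If $V_i=0$, neither side depends
on $y_i$. Otherwise take a generic $\ell\in V_i$. By induction,
$\ell\,C(y)\subseteq C(y+e_i)=A(y+e_i)$. This subspace lies in the kernel of the
surjection $A(y+e_i)\to A'(y+e_i)$. Applying~\eqref{eq:lower} to the vectors
modulo $\ell$, and then Lemma~\ref{lem:rec}, we get
$$
q\Hilb C(y)\leq\Phi(y+e_i)-\Phi'(y+e_i)=q\,\Phi(y).
$$
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:ideal}]
We use the subspaces~\eqref{eq:typeA}. Let $P$ be a translate of
$\sum\pi_j(Q_j)$. Let $E$ be the set of pairs $(i,j)$ of distinct elements of
$[n]$, put $v_{(i,j)}=e_i-e_j$, and put
$Q=Q_1\times\cdots\times Q_n\subset\R^E$. Writing each $Q_j$ as a signed sum of
simplices $D_S$ expresses $Q$ in the form $Q(y)$. It expresses $P$, up to
translation, as a signed sum of coordinate simplices with the same
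coefficients and the same subspaces $V_i$. For $|I|\geq2$, the total
coefficient of $\Delta_I$ is determined by $P$, by~\cite[Proposition~6.3]{Pos}
and M\"obius inversion. The quantities $\Phi(y)$, $\Phi^-(y)$, and $y(h)$
depend only on these total coefficients. So we may work with this expression
for $P$.

We first count lattice points. Put $\theta=(1/n,\dots,1/n)$. The polytope $P$
is given by $|x|=z_{[n]}$ and $x(I)\geq z_I$, with integers $z_I$. Therefore a
lattice point $x$ lies in $P^-$ if and only if $x+\theta\in P$. By
Lemma~\ref{lem:poly}, both formulas of Theorem~\ref{th:postnikov} extend to
signed sums; cf.~\cite{JR}. In other words,
\begin{equation}
\label{eq:dims}
\dim H(P)=\Phi(y)|_{q=1},\qquad \dim H(P^-)=\Phi^-(y)|_{q=1}.
\end{equation}

If $b$ is a lattice point of $Q$, then $Q$ contains the box
$\prod_\alpha[0,b_\alpha]$. So $P$ contains a lattice translate of the
zonotope $\sum b_\alpha[0,v_\alpha]$, and $v^b\in H(P)$ by
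Proposition~\ref{prop:harm}. Thus $A(y)\subseteq H(P)$. By
Theorem~\ref{th:polymatroid} and~\eqref{eq:dims},
\begin{equation}
\label{eq:HAC}
H(P)=A(y)=C(y),\qquad N(P;q)=\Phi(y).
\end{equation}

Let $C^-$ be the space of $f\in\Sym V$ with $\deg_hf\leq y(h)-1$ for all
nonzero $h\in V^*$. Since $P^-+\Delta_{[n]}\subseteq P$,
Proposition~\ref{prop:harm} gives $V\cdot H(P^-)\subseteq C(y)$. Hence
$H(P^-)\subseteq C^-$. For generic $\ell\in V$, the space $\ell\,C^-$ lies in
the kernel of the surjection $C(y)=A(y)\to A'(y)$. By
Theorem~\ref{th:polymatroid} and Lemma~\ref{lem:rec},
$$
q\,N(P^-;q)\leq q\Hilb C^-\leq\Phi(y)-\Phi'(y)=q\,\Phi^-(y).
$$
By~\eqref{eq:dims} the two ends agree at $q=1$. So $H(P^-)=C^-$ and
$N(P^-;q)=\Phi^-(y)$.

Theorem~\ref{th:main} now follows from Lemma~\ref{lem:activity}. The spaces
$C(y)$ and $C^-$ are exactly the subspaces of $\Sym\C^n$ annihilated by the
two lists of generators in Theorem~\ref{th:ideal}. A homogeneous ideal is
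determined by the space that it annihilates, so Theorem~\ref{th:ideal} follows
as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
The first equality is Theorem~\ref{th:main} for $y=(1,\dots,1)$, since
$B_a(1)=1$. By~\eqref{eq:Phi}, the coefficient of $(1-q)^k$ in
$q^{-m}\Phi^-(1,\dots,1)$ counts the $b\in\N^m$ with $|b|=n-1+k$ and $b\geq a$
for some draconian $a$. By the proof of~\cite[Lemma~11.7]{Pos}, the polytope
$P_{G^*}^-$ is given by~\eqref{eq:dragon} and $|a|=n-1$. So it is the face
$|a|=n-1$ of the polymatroid with rank function $\dim\sum_{i\in S}V_i$. Lattice
points of a sum of polymatroids are sums of lattice points. Hence these $b$
are exactly the lattice points of $P_{G^*}^-+k\Delta_{[m]}$.
\end{proof}

\section{The harmonic algebra}
\label{sec:algebra}

We keep the notation of Section~\ref{sec:tropical}.

\begin{proposition}
\label{prop:CM}
For admissible $y$, the algebra $R=\bigoplus_{r\geq0}A(ry)$ is generated by
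$A(y)$, and $\Spec R$ has rational singularities. In particular, $R$ is normal
and Cohen--Macaulay.
\end{proposition}

\begin{proof}
The first claim holds because $A(ry)=A(y)^r$. Let $W$ be any smooth projective
compactification of $V^*$ on which all the maps $V^*\to\PP((\C\oplus V_i)^*)$
extend to morphisms. Let $L_i$ be the pullback of $\OO(1)$, trivialized over
$V^*$ by the section $1$. Put $L^y=\bigotimes L_i^{y_i}$. We show that, for
every admissible $y$,
\begin{equation}
\label{eq:coh}
H^0(W,L^y)=A(y),\qquad H^k(W,L^y)=0\quad\text{for }k>0.
\end{equation}

The spaces $A(y^\pm)$ generate $L^{y^\pm}$, and $A(y)A(y^-)=A(y^+)$. Hence the
elements of $A(y)$ are global sections of $L^y$, and they generate it.
Conversely, a line $s\mapsto x+sh$ in $V^*$ extends to a map $\PP^1\to W$. The
pullback of $L_i$ is $\OO(\infty)$ if $h|_{V_i}\ne0$, and $\OO$ otherwise. So
every section of $L^y$ lies in $C(y)$, which equals $A(y)$ by
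Theorem~\ref{th:polymatroid}.

We prove the vanishing by induction on $\dim V$, the case $V=0$ being trivial.
Let $V_i\neq0$, and let $W'$ be the zero locus of a generic section
$\ell-c\in\C\oplus V_i$ of $L_i$. By Bertini's theorem, $W'$ is smooth. It has
no component in $W\setminus V^*$, so it is the closure of the affine
hyperplane $\ell=c$. Translations of $V^*$ preserve the spaces $\C\oplus V_j$
and $A(y)=C(y)$. Thus, after a translation, $W'$ is a compactification of the
same kind for the vectors modulo $\ell$, and the restriction
$H^0(W,L^y)\to H^0(W',L^y)$ is the surjection $A(y)\to A'(y)$. The sequence
$$
0\to L^{y-e_i}\to L^y\to L^y|_{W'}\to0
$$
and the induction hypothesis give $H^k(W,L^{y-e_i})\cong H^k(W,L^y)$ for all
$k>0$ and all admissible $y$. This also holds if $V_i=0$, since $L_i$ is then
trivial. We can pass from $y$ up to $y^+$, and then down to $0$, by unit steps
through admissible vectors. Finally, $H^k(W,\OO)=0$ for $k>0$ because $W$ is
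rational. This proves~\eqref{eq:coh}.

Without changing $R$, we may delete the elements of rank zero in $Q(y)$ and
assume that the remaining $v_\alpha$ span $V$. Then
$A(y)\supseteq\C\oplus V$, so $L^y$ defines a morphism that is birational onto
its image. Hence the total space $X$ of $L^{-y}$ is a resolution of
singularities of $\Spec R$. By~\eqref{eq:coh}, the space
$H^k(X,\OO_X)=\bigoplus_{r\geq0}H^k(W,L^{ry})$ equals $R$ for $k=0$ and
vanishes for $k>0$. This is the definition of rational singularities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:algebra}]
Dilates of $P$ are polymatroid sums, so $\HH_P=\bigoplus_rA(ry)$
by~\eqref{eq:HAC}. Proposition~\ref{prop:CM} gives the first sentence. The rest
follows from~\cite[Theorem~1.2]{Can}: if the harmonic algebra of a lattice
polytope is finitely generated and Cohen--Macaulay, then the interior ideal is
its canonical module up to a shift, and the two series are rational and
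satisfy~\eqref{eq:recip}.
\end{proof}

\section{Other Minkowski sums}
\label{sec:range}

Let $P_1,\dots,P_m\subset\R^d$ be lattice polytopes whose sum has dimension
$d$. Let $V_i\subseteq V=\C^d$ be spanned by the differences of points of
$P_i$. The normalized mixed volumes are the nonnegative integers $M_a$ defined
by
$$
\mathrm{Vol}\Big(\sum y_iP_i\Big)=\sum_{|a|=d}M_a\prod_i\frac{y_i^{a_i}}{a_i!}.
$$
By Minkowski's criterion, $M_a>0$ if and only if $a$ is independent.

\begin{theorem}
\label{th:range}
For all $y\in\N^m$, we have $N(\sum y_iP_i;q)\geq\Phi(y)$. Equality holds for
all $y\in\N^m$ if and only if every $M_a$ is $0$ or $1$. In that case the
conclusions of Theorem~\ref{th:algebra} hold for each of these sums.
\end{theorem}

For segments the $M_a$ are absolute values of determinants, and we recover the
case of unimodular zonotopes~\cite{CP}. Like~\cite{CP}, we use a theorem of
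Brion~\cite[Theorem~1]{Bri}. Let $X$ be an irreducible subvariety of a product
of projective spaces, all of whose multidegrees are $0$ or $1$. Then $X$ is
normal, and it degenerates flatly to the reduced union of Schubert varieties
that has the same class. For $y\in\N^m$, the sheaf $\OO_X(y)$ has no higher
cohomology, and its sections are restricted from the ambient space. In
particular, the multidegrees determine $\dim H^0(X,\OO(y))$.

\begin{proof}
By Proposition~\ref{prop:harm}, $A(y)\subseteq H(\sum y_iP_i)$. Together with
Proposition~\ref{prop:product}, this gives the inequality. If equality always
holds, set $q=1$ and compare the terms of degree $d$ in $y$. We get
$M_a\in\{0,1\}$.

Conversely, suppose that all $M_a\leq1$. Map the torus $(\C^*)^d$ to a product
of $m$ projective spaces by the monomials with exponents in $P_i\cap\Z^d$, and
let $X$ be the closure of the image. By Bernstein's theorem, $M_a$ is the
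degree of this map times the multidegree of $X$ at $a$. Some $M_a$ equals $1$,
so the map is an embedding and $X$ has multidegrees $M_a$. By Brion's theorem,
$X$ is a normal toric variety. Therefore $\dim H^0(X,\OO(y))$ is the number of
lattice points of $\sum y_iP_i$.

Let $Y$ be the closure of $V^*$ in $\prod\PP((\C\oplus V_i)^*)$, with each
factor embedded linearly in the corresponding projective space above. Its
multidegree at $a$ counts the solutions of $d$ generic affine linear
equations, $a_i$ of them from $\C\oplus V_i$. This number is $1$ if $a$ is
independent and $0$ otherwise, so it equals $M_a$. Brion's theorem now gives
$$
\dim A(y)=\dim H^0(Y,\OO(y))=\dim H^0(X,\OO(y))=\dim H\Big(\sum y_iP_i\Big).
$$
Thus $H(\sum y_iP_i)=A(y)$. For the last claim, choose the $v_\alpha$ to
consist of a basis of each $V_i$, and repeat the proof of
Theorem~\ref{th:algebra}.
\end{proof}

Every lattice generalized permutohedron is a signed sum of coordinate
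simplices~\cite{ABD}, and Theorem~\ref{th:postnikov} remains true for all of
them. The next example shows that Theorem~\ref{th:main} does not.

\begin{example}
The triangle $P$ with the vertices $(2,2,0)$, $(2,0,2)$, $(0,2,2)$ is the
signed sum $-2\Delta_{123}+2\Delta_{12}+2\Delta_{13}+2\Delta_{23}$. Grouping
the independent sequences by $a_1=2,1,0$, we find
\begin{align*}
\Phi(y)&=q^{-2}-2q^{-2}(1+q+\cdots+q^6)\\
&\qquad+q^{-2}(1+2q+3q^2+4q^3+5q^4+3q^5+q^6)\\
&=1+2q+3q^2+q^3-q^4.
\end{align*}
On the other hand, $N(P;q)=1+2q+3q^2$. The formula does apply to the reflected
triangle $-P$. But $\Phi$ is multiplicative on direct products, so the formula
fails both for $P\times(-P)\subset\R^6$ and for its reflection.
\end{example}

The relations for $\II(P)$ in Theorem~\ref{th:ideal} do hold without any
hypothesis.

\begin{proposition}
For every lattice generalized permutohedron $P=\sum y_i\Delta_{I_i}$ and every
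linear form $h$, we have $h^{y(h)+1}\in\II(P)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:harm} and~\eqref{eq:HAC}, we have
$H(P)A(y^-)\subseteq C(y^+)$. The space $A(y^-)$ contains a product $g$ of
linear forms with $\deg_hg=y^-(h)$. So $\deg_hf\leq y^+(h)-y^-(h)=y(h)$ for all
$f\in H(P)$.
\end{proof}

\end{document}
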